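\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{Black hole shadow in an expanding universe with a time-dependent Hubble rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the shadow of a non-rotating black hole for comoving
observers in the spatially flat McVittie spacetime, with a Hubble rate
$H(t)$ that may vary with time below the critical value
$1/(\sqrt{27}\,m)$. The equations for light rays are reduced, without
approximation, to two first-order equations for two angles. It follows
that the known formula for the Kottler spacetime remains exactly valid if
the Hubble constant is replaced by a weighted average of $H(t)$ along a
unique critical ray. Under the null energy condition we enclose this
average between two explicit expressions which hold for any mass and any
distance and which coincide in the Kottler case. They show that the
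matched-asymptotics approximation now in use always underestimates the
shadow, and they bound its error. We also calculate the leading correction
to that approximation, with a remainder estimate that is uniform from the
photon sphere out to cosmological distances. Universes with a big bang are
covered up to an exponentially small term.
\end{abstract}

\maketitle

\section{Introduction}

A black hole in front of a luminous background blocks a part of the
observer's sky which is called its shadow. Since the first image obtained
by the Event Horizon Telescope \cite{EHT2019}, the size of the shadow has
been a measurable quantity. For a Schwarzschild black hole it was found by
Synge \cite{Synge1966}. The many later analytical results are reviewed in
\cite{Review2022}. Nearly all of them make use of a conserved photon
energy, and in an expanding universe such a constant of motion does not in
general exist.

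An exception is the Kottler (Schwarzschild-deSitter) spacetime. Here
Stuchl{\'\i}k and Hled{\'\i}k \cite{Stuchlik1999} treated static
observers, and Perlick, Tsupko and Bisnovatyi-Kogan \cite{PTB2018} treated
observers who take part in the expansion. (For a rotating black hole see
\cite{LiGuoChen2020}.) As was noticed in \cite{TB2020}, the main result of
\cite{PTB2018} for the angular radius of the shadow can be written as
\begin{equation}\label{eq:PTB}
\theta_{\mathrm{sh}}=\sigma(r_O)+\arcsin(bH_0)\,,\qquad b=\sqrt{27}\,m\,.
\end{equation}
Here $m$ is the mass, $H_0$ is the Hubble constant, and $\sigma(r_O)$ is
Synge's angle at the area radius $r_O$ of the observer.

If the universe contains matter, the Hubble rate depends on time and the
natural model is the McVittie spacetime \cite{McVittie1933}.
Bisnovatyi-Kogan and Tsupko \cite{BT2018} argued that for a distant
observer the shadow radius is then close to $b/D_A$, where $D_A$ is the
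angular diameter distance, and they tested this numerically in two
examples. By matching asymptotic expansions they later obtained the
composite formula \cite{TB2020}
\begin{equation}\label{eq:TB}
\theta_{\mathrm{sh}}\approx\sigma(r_O)+b\,\frac{z(r_O)}{r_O}\,,
\end{equation}
where $z(r_O)$ is the redshift that belongs to the proper distance $r_O$
in the background universe. These approximations underlie the proposal to
use shadows as standard rulers \cite{TFB2020} and the calculation of the
shadow drift \cite{Frion2021}. To our knowledge (\ref{eq:TB}) is the best
analytical result available. It requires $mH\ll1$ and it comes without an
error estimate. An exact treatment for a general expansion law and a
general observer position is described as an unsolved problem in
\cite{TB2020}; see also \cite{Review2022}.

Several related questions have been answered. Nolan \cite{Nolan2014}
showed that McVittie spacetimes have circular photon orbits only in
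exceptional cases, but that large classes of them have light rays which
approach $r=3m$ in the future. Time-dependent photon spheres and shadows
have been studied for accreting black holes
\cite{Mishra2019,Solanki2022,Koga2022}; in particular, Koga et al.\
\cite{Koga2022} stressed that they are not determined by the local
geometry. For static black holes, bounds on the shadow have been derived
from energy conditions \cite{YangLu2020}.

In this paper we treat the McVittie shadow without assuming a separation
of scales. The main step is to use Synge's angle as the radial coordinate,
which is suggested by the additive form of (\ref{eq:PTB}). We obtain three
results. The first is an exact generalization of (\ref{eq:PTB}), see
(\ref{eq:main}), together with a proof that the shadow is a disk with a
unique boundary. This formula contains a weight function that depends on
the boundary ray. The second result, (\ref{eq:enclosure}), removes this
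dependence: it gives lower and upper bounds that involve only the
background cosmology, the mass and the observer's position. The third
result, (\ref{eq:second}), is an explicit formula that goes one order
beyond (\ref{eq:TB}) and has a proven remainder estimate.

We proceed in the following order. The equations for light rays are
derived in Section \ref{sec:rays}. The three results are established in
Sections \ref{sec:exact}, \ref{sec:nec} and \ref{sec:small}, respectively.
In Section \ref{sec:bang} we carry the last two over to universes with a
big bang, and Section \ref{sec:conclusions} gives a summary. An appendix
checks our equations of motion against those of Nolan. We use units with
$G=c=1$ and the signature $(-,+,+,+)$. An overdot means $d/dt$, and the
index $O$ refers to the observation event.

%----------------------------------------------------------------------
\section{Light rays in the McVittie spacetime as seen by comoving
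observers}\label{sec:rays}

The spatially flat McVittie metric with mass $m>0$ and scale factor $a(t)$
is
\begin{equation}
g=-\Big(\frac{1-\mu}{1+\mu}\Big)^2dt^2
+a^2(1+\mu)^4\big(d\tilde r^2+\tilde r^2d\Omega^2\big)\,,
\end{equation}
where $\mu=m/(2a\tilde r)<1$. The comoving observers stay at constant
$\tilde r$, $\vartheta$ and $\varphi$. In terms of the area radius
$r=a\tilde r(1+\mu)^2>2m$ the metric reads
\begin{equation}\label{eq:metric}
g=-N^2dt^2+\Big(\frac{dr}{N}-Hr\,dt\Big)^2+r^2d\Omega^2\,,
\end{equation}
with
\begin{equation}
N=\sqrt{1-\frac{2m}{r}}\,,\qquad H=\frac{\dot a}{a}\,.
\end{equation}
Constant $H$ gives the Kottler spacetime. In general the source is a fluid
whose density and pressure obey $8\pi(\rho+p)=-2\dot H/N$
\cite{Nolan2014}, so the null energy condition says that $H$ is
non-increasing.

By symmetry we may restrict to rays in the equatorial plane with conserved
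angular momentum $p_\varphi=L\ge0$. A comoving observer has the
four-velocity $N^{-1}\partial_t+Hr\,\partial_r$ and the radial unit vector
$N\partial_r$. Let $\omega$ be the photon energy measured by this observer
and $\theta\in[0,\pi]$ the angle between the direction of propagation and
the outward direction,
\begin{equation}\label{eq:theta}
\omega\cos\theta=Np_r\,,\qquad\omega\sin\theta=\frac{L}{r}\,.
\end{equation}
The photon is then seen at the angular distance $\theta$ from the center
of the black hole. Solving the null condition for $-p_t$ gives the
Hamiltonian for rays parametrized by $t$,
\begin{equation}
-p_t=N\sqrt{N^2p_r^2+\frac{L^2}{r^2}}+HrNp_r\,.
\end{equation}
With $N_r=dN/dr=m/(r^2N)$, Hamilton's equations are
\begin{equation}\label{eq:rdot}
\dot r=N^2\cos\theta+HrN\,,
\end{equation}
\begin{align}
\dot p_r={}&-\omega N_r(1+\cos^2\theta)+\frac{\omega N}{r}\sin^2\theta
\nonumber\\
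&-H(N+rN_r)\,p_r\,.
\end{align}
When we differentiate $\cot\theta=rNp_r/L$, the terms with $H$ cancel and
we are left with $\omega(N^2-rNN_r)/L$. Therefore
\begin{equation}\label{eq:thetadot}
\dot\theta=-\frac1r\Big(1-\frac{3m}{r}\Big)\sin\theta\,.
\end{equation}
This equation is also true for radial rays.

We now introduce Synge's angle $\sigma(r)\in(0,\pi)$ and a length
$\ell(r)$ by
\begin{gather}
\sin\sigma=\frac{bN}{r}\,,\qquad
\cos\sigma=\Big(1-\frac{3m}{r}\Big)\frac{\ell}{r}\,,\nonumber\\
\ell=\sqrt{r(r+6m)}\,.\label{eq:sigma}
\end{gather}
These definitions are consistent because
$(1-3u)^2(1+6u)=1-27u^2(1-2u)$. Differentiation gives
$d\sigma/dr=-b/(rN\ell)$. Hence $\sigma$ falls from $\pi$ at $r=2m$
through $\pi/2$ at $r=3m$ to $0$ at infinity. With the abbreviation
\begin{equation}
h(t)=bH(t)\,,
\end{equation}
(\ref{eq:rdot}) and (\ref{eq:thetadot}) become
\begin{equation}\label{eq:sigmatheta}
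\ell\,\dot\sigma=-\sin\sigma\cos\theta-h\,,\qquad
\ell\,\dot\theta=-\cos\sigma\sin\theta\,.
\end{equation}
We take the difference and the sum, setting
\begin{equation}
\psi=\theta-\sigma\,,\qquad\chi=\theta+\sigma\,,\qquad
ds=\frac{dt}{\ell}\,.
\end{equation}
The result is
\begin{align}
\frac{d\psi}{ds}&=h-\sin\psi\,,\label{eq:psi}\\
\frac{d\chi}{ds}&=-h-\sin\chi\,.\label{eq:chi}
\end{align}
These exact equations are coupled only through the time at which $h$ is
evaluated. Each has the form of Adler's equation \cite{Adler1946} from the
theory of phase locking. For constant $h$, the Kottler result
(\ref{eq:PTB}) is just the equilibrium $\psi=\arcsin h$ of (\ref{eq:psi}).

We will need three more functions of the radius,
\begin{gather}
A=\frac{1-3m/r}{N}\,,\qquad Q=b\cot\sigma=A\ell\,,\nonumber\\
X=\int_{3m}^r\frac{r\,dr}{N^3}\,.\label{eq:AQX}
\end{gather}
They vanish at $r=3m$ and they are strictly increasing, as
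$dA/dr=m(2r-3m)/(rN)^3$ and $dQ/dr=r/(N^3\ell)$. From the last expression
we also get
\begin{equation}\label{eq:rel}
dX=\ell\,dQ\,,\quad\frac{d(Q^2)}{dX}=2A\,,\quad
\frac{d\ell}{dQ}=\Big(1+\frac{3m}{r}\Big)N^3\,.
\end{equation}
Since $1+3m/r<e^{3m/r}$ and $N^3<e^{-3m/r}$, we have $0<d\ell/dQ<1$. As
$\ell=b$ at $Q=0$, it follows that
\begin{equation}\label{eq:ellQ}
\ell\le\max(Q,0)+b\,.
\end{equation}
Finally, along a ray we define
\begin{equation}\label{eq:Yk}
Y=\frac{b\cos\theta}{\sin\sigma}=Q\cos\psi-b\sin\psi\,,\qquad
k=\frac{\sin\theta}{\sin\sigma}\,.
\end{equation}
Differentiating with the help of (\ref{eq:rdot}) and
(\ref{eq:sigmatheta}) we find
\begin{align}
\frac{dQ}{ds}&=Q\cos\psi+HQ^2+b\,(h-\sin\psi)\,,\label{eq:Qdot}\\
\dot X&=Y+H\,(b^2+Q^2)\,,\label{eq:Xdot}\\
\dot Y&=A\,(1+HY)\,,\label{eq:Ydot}\\
\dot k&=HAk\,.\label{eq:kdot}
\end{align}

%----------------------------------------------------------------------
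\section{Shadow in the McVittie spacetime for a general expansion
law}\label{sec:exact}

Let $H$ be continuous for $-\infty<t\le t_O$, with
\begin{equation}\label{eq:hyp}
0\le H(t)\le H_*\,,\qquad 0<h_*=bH_*<1\,.
\end{equation}
In the Kottler case, $h_*<1$ is the condition $9\Lambda m^2<1$ for the
existence of the two horizons. Models in which (\ref{eq:hyp}) holds only
after some initial time are postponed to Section \ref{sec:bang}. We write
$\psi_*=\arcsin h_*$ and denote by $r_{H1}<3m<r_{H2}$ the horizon radii of
the Kottler spacetime with Hubble constant $H_*$. By (\ref{eq:sigma}),
they correspond to $\sigma=\pi-\psi_*$ and $\sigma=\psi_*$.

The observer may be anywhere in the range $r_{H1}<r_O<\infty$. If
$r_O<3m$ we require in addition that $H$ is non-increasing. This is used
only in the proof of uniqueness.

\medskip
\textit{Dark, bright and critical rays}

We follow the rays from the observation event into the past. By
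(\ref{eq:rdot}) we have $r\le r_O+t_O-t$. So a ray either approaches
$r=2m$ at a finite time, or it exists for all earlier times, and in the
second case $s\to-\infty$. Equation (\ref{eq:psi}) divides the rays into
three classes.

(i) Suppose that $\psi<0$ at some time. Towards the past,
$-d\psi/ds\le\sin\psi<0$. Thus $\psi$ stays negative, and it tends to
$-\pi$ unless $r=2m$ is reached first. As $\sigma\ge-\psi$, we have
$r\to2m$ in either case. These rays are \emph{dark}.

(ii) Suppose that $\psi>\psi_*$ at some time. Now
$-d\psi/ds\ge\sin\psi-h_*$, which is positive for
$\psi_*<\psi<\pi-\psi_*$. Thus $\psi$ stays above $\psi_*$. As
$\sigma\le\pi-\psi$, the ray keeps away from $r=2m$ and exists for all
earlier times. Moreover $\liminf\psi\ge\pi-\psi_*$, which implies
$\liminf r\ge r_{H2}$. These rays come from the cosmological region and
are \emph{bright}.

(iii) All other rays satisfy
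\begin{equation}\label{eq:crit}
0\le\psi\le\psi_*
\end{equation}
throughout their past. We call them \emph{critical}. At the observer we
have $0<\chi_O=2\sigma_O+\psi_O<2\pi-\psi_*$. Towards the past,
$-d\chi/ds=h+\sin\chi$ is at least $\sin\chi>0$ for $\chi<\pi$, and at
most $h_*+\sin\chi<0$ for $\pi+\psi_*<\chi<2\pi-\psi_*$. Hence
\begin{equation}\label{eq:chirange}
\min(\chi_O,\pi)\le\chi\le\max(\chi_O,\pi+\psi_*)\,.
\end{equation}
Since $\sigma\le\chi/2$, the ray exists for all earlier times, and $\chi$
approaches the interval $[\pi,\pi+\psi_*]$. Consequently,
\begin{equation}
\limsup_{t\to-\infty}\Big|\sigma-\frac{\pi}{2}\Big|\le\frac{\psi_*}{2}\,,
\end{equation}
and both $\sigma=(\chi-\psi)/2$ and $\theta=(\chi+\psi)/2$ remain in a
compact subinterval of $(0,\pi)$. As
$\dot\varphi=\sin\sigma\sin\theta/b$, a critical ray circles infinitely
often in a shell around $r=3m$.

For constant $H$ this is the construction of the shadow used in
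\cite{PTB2018}. The existence of a critical ray follows by the usual
shooting argument. The dark and the bright directions form disjoint open
subsets of the interval $0\le\theta_O\le\pi$. The direction $\theta_O=0$
is dark, and $\theta_O=\pi$ is bright because $r_O>r_{H1}$. As the
interval is connected, some direction is critical.

\medskip
\textit{Angle of a critical ray}

Along a critical ray we define
\begin{equation}\label{eq:W}
W(t)=\exp\Big(-\int_t^{t_O}\frac{\cos\psi}{\ell}\,dt'\Big)\,.
\end{equation}
This function increases strictly from $0$ at $t=-\infty$ to $1$ at
$t=t_O$. From (\ref{eq:psi}) we get
\begin{equation}\label{eq:Wsin}
\frac{d}{dt}\big(W\sin\psi\big)=h\,\dot W\,,
\end{equation}
and therefore
\begin{equation}\label{eq:average}
\sin\psi_O=\int_{-\infty}^{t_O}h\,\dot W\,dt\,.
\end{equation}
In the same way, $\sin\psi$ is at every point of the ray an average of
earlier values of $h$. In particular, $\sin\psi\ge h$ along the ray if $H$
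is non-increasing.

\medskip
\textit{Uniqueness of the critical ray}

We first show that
\begin{equation}\label{eq:positive}
1+HY>0
\end{equation}
on a critical ray. Where $\chi<3\pi/2$, the identity
\begin{equation}
\sin\sigma+\cos\theta=2\sin\Big(\frac{\pi}{4}-\frac{\psi}{2}\Big)
\cos\Big(\frac{\chi}{2}-\frac{\pi}{4}\Big)
\end{equation}
gives $Y>-b$, which implies (\ref{eq:positive}). By (\ref{eq:chirange})
this covers the whole ray if $r_O\ge3m$. If $r_O<3m$ there may be points
with $\chi\ge3\pi/2$. At such points $\pi/2<\sigma<\pi-\psi$, so
$\sin\sigma>\sin\psi\ge h$ and $|HY|<1$.

Now assume that two critical rays arrive at the observer with angles
$\theta_1<\theta_2$. Put $x=X_2-X_1$ and $y=Y_1-Y_2$. At the observer,
$x=0$ and $y>0$. By (\ref{eq:rel}), $Q^2$ is a convex function of $X$, so
$Q_2^2-Q_1^2\le2A_2x$. Then (\ref{eq:Xdot})--(\ref{eq:kdot}) yield
\begin{align}
-\frac{d}{dt}\Big(\frac{x}{k_2^2}\Big)&\ge\frac{y}{k_2^2}\,,
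\label{eq:x}\\
-\frac{d}{dt}\Big(\frac{y}{k_1}\Big)&=\frac{(A_2-A_1)(1+HY_2)}{k_1}\,.
\label{eq:y}
\end{align}
We go into the past. As long as $y>0$, (\ref{eq:x}) shows that $x>0$, and
thus $A_2>A_1$. By (\ref{eq:positive}) and (\ref{eq:y}), $y/k_1$ then
grows, so it never drops below its positive value at the observer. On
critical rays $k$ is bounded above and bounded away from zero. Hence
(\ref{eq:x}) forces $x\to\infty$ for $t\to-\infty$. This is impossible,
because $X$ is bounded on both rays.

So there is exactly one critical direction. By connectedness, all smaller
angles are dark and all larger angles are bright. With (\ref{eq:average})
we arrive at our first result: \emph{The shadow is a disk with the angular
radius}
\begin{gather}
\theta_{\mathrm{sh}}=\sigma(r_O)+\arcsin\big(\sqrt{27}\,m\,\bar H\big)\,,
\nonumber\\
\bar H=\int_{-\infty}^{t_O}H(t)\,\dot W(t)\,dt\,.\label{eq:main}
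\end{gather}
The weight $\dot W$ is positive and has unit integral. The observer
therefore sees exactly the shadow of a Kottler black hole whose Hubble
constant is an average of the past Hubble rate. For constant $H$ we
recover (\ref{eq:PTB}). No static observers were used, so this derivation
applies directly beyond the cosmological horizon as well.

%----------------------------------------------------------------------
\section{Shadow in a universe that satisfies the null energy
condition}\label{sec:nec}

The weight in (\ref{eq:main}) refers to the critical ray, which is not
known in closed form. We will now eliminate it by comparison with a radial
ray in the background universe with $m=0$. In this section we assume
(\ref{eq:hyp}) and that $H$ is non-increasing. No quantity is assumed to
be small.

In the background, a ray that is at the proper distance $q$ at the time
$t$ has left the origin at a time $t_e(t,q)$ and has acquired a redshift
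$z(t,q)$, where
\begin{equation}\label{eq:te}
q=a(t)\int_{t_e}^{t}\frac{dt'}{a(t')}\,,\qquad
1+z=\frac{a(t)}{a(t_e)}\,.
\end{equation}
We omit the argument $t$ if it equals $t_O$, and we write $H_e=H(t_e)$.
From (\ref{eq:te}) we read that $\partial_qt_e=-1/(1+z)$ and
$\partial_qz=H_e$, hence
\begin{equation}\label{eq:zq}
\frac{z(q)}{q}=\int_0^1H\big(t_e(\lambda q)\big)\,d\lambda\,.
\end{equation}

We compare with the background ray $q(t)$ that has $q(t_O)=\ell_O$. It
satisfies $\dot q=1+Hq$, and its travel time is $T_e=t_O-t_e(\ell_O)$. The
analogue of (\ref{eq:W}) is
\begin{equation}\label{eq:W0}
W_0(t)=\exp\Big(-\int_t^{t_O}\frac{dt'}{q}\Big)
=\frac{q(t)\,a(t_O)}{\ell_O\,a(t)}\,,
\end{equation}
which we continue by zero to $t\le t_O-T_e$. For $0<w\le1$ we define two
lookback times by
\begin{equation}
W\big(t_O-T(w)\big)=w=W_0\big(t_O-T_0(w)\big)\,.
\end{equation}
The second one is explicit,
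\begin{equation}\label{eq:T0}
T_0(w)=t_O-t_e\big((1-w)\,\ell_O\big)\le T_e\,,
\end{equation}
and the first one gives the average we are looking for,
\begin{equation}\label{eq:Hbarw}
\bar H=\int_0^1H\big(t_O-T(w)\big)\,dw\,.
\end{equation}

\medskip
\textit{Lower bound on $T$}

From $(r+3m)^2(r-2m)<r^2(r+6m)$ we have $(r+3m)N<\ell$. So (\ref{eq:rdot})
implies
\begin{equation}
\dot\ell=\frac{(r+3m)N}{\ell}\,\big(N\cos\theta+Hr\big)<1+H\ell\,.
\end{equation}
Thus $(\ell-q)/a$ is strictly decreasing. It vanishes at $t_O$, so
$\ell>q$ at earlier times. Comparison of (\ref{eq:W}) with (\ref{eq:W0})
now gives
\begin{equation}\label{eq:lower}
W(t)>W_0(t)\ \ \text{for}\ t<t_O\,,\qquad T(w)\ge T_0(w)\,.
\end{equation}

\medskip
\textit{Upper bound on $T$}

We parametrize the critical ray by $w=W$ and the background ray by
$w=W_0$. Then
\begin{equation}\label{eq:Tint}
T(w)=\int_w^1\frac{\ell}{\cos\psi}\,\frac{dw'}{w'}\,,\qquad
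T_0(w)=\int_w^1q\,\frac{dw'}{w'}\,.
\end{equation}
We claim that $Y(w)<q(w)$. This is obvious where $Y\le0$. If $Y(w_1)>0$,
then (\ref{eq:Yk}) and (\ref{eq:crit}) give $Q\ge Y>0$, so by
(\ref{eq:Ydot}) the function $Y$ increases and stays positive on
$[w_1,1]$. On this interval
\begin{equation}
w\,\frac{dY}{dw}=\frac{Q\,(1+HY)}{\cos\psi}\ge Y(1+HY)\,,
\end{equation}
whereas $w\,dq/dw=q(1+Hq)$. Here $H$ is to be evaluated on the respective
ray. Because of (\ref{eq:lower}) and the monotonicity of $H$,
\begin{equation}
\frac{d}{dw}\Big(\frac{w}{Y}-\frac{w}{q}\Big)
\le H(t_O-T_0)-H(t_O-T)\le0\,.
\end{equation}
The bracket is positive at $w=1$, since $Y_O\le Q_O<\ell_O$. Therefore it
is positive at $w_1$, which proves the claim.

By (\ref{eq:Yk}) we now have $Q\le(q+b\sin\psi)/\cos\psi$, and
(\ref{eq:ellQ}) gives
\begin{equation}
\frac{\ell}{\cos\psi}\le\frac{q+b\,(1+\sin\psi)}{\cos^2\psi}
\le\frac{q}{1-h_*^2}+\frac{b}{1-h_*}\,.
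\end{equation}
We insert this into (\ref{eq:Tint}) and find
\begin{equation}\label{eq:upper}
T(w)\le T_+(w)=\frac{T_0(w)}{1-h_*^2}+\frac{b}{1-h_*}\,\ln\frac1w\,.
\end{equation}

\medskip
\textit{Bounds on the shadow}

Combining (\ref{eq:zq}), (\ref{eq:Hbarw}), (\ref{eq:lower}) and
(\ref{eq:upper}) we obtain our second result: \emph{For every observer
with $r_O>r_{H1}$,}
\begin{equation}\label{eq:enclosure}
\arcsin(b\bar H_-)\le\theta_{\mathrm{sh}}-\sigma(r_O)
\le\arcsin(b\bar H_+)\,,
\end{equation}
\emph{where}
\begin{equation}\label{eq:Hpm}
\bar H_-=\frac{z(\ell_O)}{\ell_O}\,,\qquad
\bar H_+=\int_0^1H\big(t_O-T_+(w)\big)\,dw\,.
\end{equation}
For constant $H$ both bounds reduce to (\ref{eq:PTB}). Integration by
parts gives $\bar H-\bar H_-=\int(W-W_0)\,(-dH)$. So by (\ref{eq:lower})
the lower bound is attained \emph{only} if $H$ is constant for $t\le t_O$.

By (\ref{eq:zq}), $z(q)/q$ is a non-decreasing function of $q$, hence
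\begin{equation}\label{eq:chain}
H(t_O)\le\frac{z(r_O)}{r_O}\le\bar H_-\le\bar H\,.
\end{equation}
This has two consequences. Among all the universes considered here with
the same $m$, $r_O$ and present Hubble rate, the Kottler spacetime gives
the smallest shadow. Moreover, as $\arcsin\xi>\xi$ for $\xi>0$, the true
shadow is strictly larger than the approximation (\ref{eq:TB}) unless $H$
vanishes identically.

We can also say by how much. If $|\dot H|\le\kappa$, the slope of $z(q)/q$
is at most $\kappa/2$, and $\bar H_+-\bar H_-$ is at most
$\kappa\int_0^1(T_+-T_0)\,dw$. With $\ell_O-r_O<3m$ this yields
\begin{equation}\label{eq:error}
0\le\bar H-\frac{z(r_O)}{r_O}\le
\kappa\,\Big(\frac{3m}{2}+\frac{b+h_*^2\,T_e}{1-h_*}\Big)\,.
\end{equation}

Finally we consider a comoving observer at a fixed $\tilde r$ for
$t_O\to\infty$, in a universe where $H$ decreases to $H_\infty>0$. In the
Kottler spacetime the shadow radius tends to $\arcsin(bH_\infty)$
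\cite{PTB2018}. In the general case, $\sigma(r_O)\to0$ and
$\ell_O/a(t_O)\to\tilde r$, so $t_e$ tends to the time $t_\infty$ defined
by $\tilde r=\int_{t_\infty}^\infty dt/a$. Then (\ref{eq:enclosure}) gives
\begin{equation}\label{eq:late}
\liminf_{t_O\to\infty}\,\sin\theta_{\mathrm{sh}}\ge
\frac{b}{a(t_\infty)\,\tilde r}\ge bH_\infty\,.
\end{equation}
The second inequality follows from
$a(t)\ge a(t_\infty)\,e^{H_\infty(t-t_\infty)}$, and it is strict if
$H(t_\infty)>H_\infty$. In that case the shadow never shrinks to the
Kottler limit, although the Hubble rate converges. The approximation
(\ref{eq:TB}) suggests this behavior for small masses; (\ref{eq:late})
proves it for all masses allowed by (\ref{eq:hyp}).

%----------------------------------------------------------------------
\section{Shadow for black holes much smaller than the Hubble
radius}\label{sec:small}

We will now calculate the difference that was estimated in
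(\ref{eq:error}). Let $H$ be twice continuously differentiable for all
$t$, with $0\le H\le H_*$ and with bounded $\dot H$ and $\ddot H$. No
energy condition is needed. We fix a length $R$, which may be many Hubble
radii, and consider all masses with $h_*\le1/2$ and all observers with
$3m\le r_O\le R$. The symbol $O(m^n)$ denotes a term that is bounded by
$Cm^n$, where $C$ depends only on $R$ and on the bounds on $H$, $\dot H$
and $\ddot H$.

On the critical ray, (\ref{eq:chirange}) gives $\sigma<3\pi/4$, i.e.,
$Q>-b$. Since $Y$ increases wherever it is positive, we have $Y\le\ell_O$
and thus $Q\le(\ell_O+b)/\cos\psi_*$. So $Q=O(1)$ along the entire ray,
while $\psi=O(m)$. For $S=b^{-1}\sin\psi$, whose value at the observer is
$\bar H$, (\ref{eq:psi}) and (\ref{eq:Qdot}) give
\begin{align}
\frac{dS}{ds}&=H-S+O(m^2)\,,\nonumber\\
\frac{dQ}{ds}&=Q\,(1+HQ)+O(m^2)\,.\label{eq:model}
\end{align}
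We regard $\ell$ as a function of $Q$ and introduce the operator
\begin{equation}
\mathcal L=\ell(q)\,\partial_t+q\,(1+Hq)\,\partial_q+1\,.
\end{equation}
Suppose that we have a function $F(t,q)$ with
\begin{equation}\label{eq:trial}
F=O(1)\,,\quad\partial_qF=O(1)\,,\quad\mathcal LF=H+O(m^2)
\end{equation}
for all $t$ and for $q$ in the range of $Q$ just found. By
(\ref{eq:model}), the difference $\Delta=S-F(t,Q)$ then satisfies
\begin{equation}\label{eq:Delta}
\frac{d\Delta}{ds}=-\Delta+O(m^2)\,.
\end{equation}
As $\Delta$ is bounded, integration from $s=-\infty$ gives
$\Delta=O(m^2)$. So it suffices to construct such an $F$.

To this end we write
\begin{equation}
\ell(q)=q+2m+\epsilon(q)\,,\qquad B(q)=\int_0^q\epsilon(q')\,dq'\,.
\end{equation}
The ratio $\epsilon/m$ is a smooth function of $q/m$ alone. Expanding
(\ref{eq:sigma}) and (\ref{eq:AQX}) for large $r$ we find
$Q=r+m+\dots$ and $\epsilon=15m^2/(2r)+\dots\,$. Hence, for $q\ge-b$,
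\begin{equation}\label{eq:eps}
\epsilon=O(m)\,,\qquad q\,\epsilon=O(m^2)\,,\qquad
\Big|\frac{d\epsilon}{dq}\Big|<1\,.
\end{equation}
Let $\mathcal D=\partial_t+(1+Hq)\,\partial_q$ be the derivative along the
background rays (\ref{eq:te}). Then
\begin{equation}\label{eq:Lsplit}
\mathcal L=q\,\mathcal D+1+(2m+\epsilon)\,\partial_t\,.
\end{equation}
From $\mathcal Dt_e=0$ and $\mathcal Dz=H(1+z)$ we get, for any function
$f$,
\begin{equation}\label{eq:identity}
(q\,\mathcal D+1)\Big(\frac{1+z}{q}\,f\Big)=(1+z)\,\mathcal Df\,.
\end{equation}
In particular, $F_0=z/q$ solves $(q\,\mathcal D+1)F_0=H$. With
$\partial_qz=H_e$ its time derivative is
\begin{equation}
\partial_tF_0=\frac{H(1+z)-H_e(1+Hq)}{q}\,.
\end{equation}
We define
\begin{equation}\label{eq:J}
J=\frac{zH_e}{1+z}+\int_{t_e}^{t}
\Big(\frac{a(t_e)}{a(t')}\,H_e-H(t')\Big)\frac{dt'}{q(t')}\,,
\end{equation}
where $q(t')$ is the background ray through $(t,q)$. The integrand is
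bounded at $t_e$. This function vanishes at $q=0$ and satisfies
\begin{equation}\label{eq:DJ}
(1+z)\,\mathcal DJ=-\partial_tF_0\,.
\end{equation}
Our trial function is
\begin{equation}\label{eq:F}
F=F_0+2m\,\frac{(1+z)J}{q}-(1+z)\,\dot H(t_e)\,\frac{B}{q}\,.
\end{equation}

We check its regularity first. The range of $q$ lies in a fixed bounded
interval with $q\ge-1/(2H_*)$. There $t-t_e$ and $z$ have bounded
derivatives up to the third order, by the implicit function theorem. As
$z$ vanishes at $q=0$, the function $F_0$ has bounded derivatives up to
the second order. Since $\mathcal D\big(q/(1+z)\big)=1/(1+z)$, integration
of (\ref{eq:DJ}) along the background ray gives
\begin{equation}\label{eq:G}
\frac{(1+z)J}{q}=-\int_0^1(\partial_tF_0)(t_w,q_w)\,dw\,,
\end{equation}
with $t_w=t_e\big(t,(1-w)q\big)$ and $q_w=wq\,a(t_w)/a(t)$. This
expression and its first derivatives are bounded. Lastly,
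$B/q=\int_0^1\epsilon(\lambda q)\,d\lambda$ is $O(m)$ and has a bounded
derivative, by (\ref{eq:eps}). So the first two conditions in
(\ref{eq:trial}) hold, and $\partial_t(F-F_0)=O(m)$.

For the third condition, (\ref{eq:Lsplit}), (\ref{eq:identity}) and
(\ref{eq:DJ}) give
\begin{align}
\mathcal LF-H={}&\epsilon\,\Big[\partial_tF_0-(1+z)(1+Hq)\,\dot H(t_e)\Big]
\nonumber\\
&+(2m+\epsilon)\,\partial_t(F-F_0)\,.
\end{align}
The square bracket has a bounded $q$-derivative. It vanishes at $q=0$,
where $F_0=H(t)$, so it is bounded by a constant times $|q|$. By
(\ref{eq:eps}), both terms on the right-hand side are $O(m^2)$, as
required.

This proves our third result: \emph{Uniformly for $3m\le r_O\le R$,}
\begin{align}
\theta_{\mathrm{sh}}={}&\sigma(r_O)+\frac{b}{Q_O}
\Big[z+(1+z)\big(2mJ-\dot H(t_e)\,B\big)\Big]\nonumber\\
&+O(m^3)\,,\label{eq:second}
\end{align}
\emph{where $t_e$, $z$, $J$ and $B$ are evaluated at $t=t_O$ and $q=Q_O$.}
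At $r_O=3m$ the expression is understood as a limit. The functions $Q$ and
$B$ are elementary. From (\ref{eq:AQX}) and (\ref{eq:rel}),
\begin{gather}
Q=(r-3m)\sqrt{\frac{r+6m}{r-2m}}\,,\quad B=X-\frac{Q^2}{2}-2mQ\,,
\nonumber\\
X=\Big[\frac{r^2+5mr-30m^2}{2N}+15m^2\,\mathrm{artanh}\,N\Big]_{3m}^{r}\,.
\end{gather}
For constant $H$ we have $z=Hq$ and $J=0$, in agreement with
(\ref{eq:PTB}). We discuss two limiting cases.

\medskip
\textit{Nearby observer}

If $r_O/m$ stays bounded, we may use $F_0=H-\dot Hq/2+O(q^2)$, and
(\ref{eq:G}) equals $-\dot H+O(q)$. Then
\begin{equation}\label{eq:near}
\bar H=H\Big(t_O-\frac{X_O}{Q_O}\Big)+O(m^2)\,.
\end{equation}
The observer sees a Kottler shadow with a retarded Hubble rate. The delay
$X_O/Q_O$ equals $\sqrt{27}\,m$ at $r_O=3m$, and it is close to
$(r_O+5m)/2$ for $r_O\gg m$.

\medskip
\textit{Distant observer}

If $r_O$ is fixed and $m\to0$, we have $Q_O=r_O+m+O(m^2)$ and
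$B=O\big(m^2\ln(r_O/m)\big)$. Then (\ref{eq:second}) becomes
\begin{align}
\theta_{\mathrm{sh}}=\frac{\sqrt{27}\,m}{D_A}\Big[&1-\frac{m}{r_O}
+\frac{mH_e}{1+z}+2mJ\nonumber\\
&+O\Big(m^2\ln\frac{r_O}{m}\Big)\Big]\,,\label{eq:far}
\end{align}
where $D_A=r_O/(1+z)$ and all background quantities are now evaluated at
$q=r_O$, as in (\ref{eq:TB}). The prefactor is the formula of
\cite{BT2018}, and the bracket contains its complete first-order
correction.

The integral (\ref{eq:J}) is elementary for the standard models. For dust
we put $\xi=\sqrt{a/a(t_e)}$, so that $H=H_e\xi^{-3}$. For radiation we
put $\xi=a/a(t_e)$, so that $H=H_e\xi^{-2}$. In both cases
$dt/q=d\xi/(\xi-1)$, and we find
\begin{equation}
J_{\mathrm{dust}}=\frac32\,\frac{zH_e}{1+z}\,,\qquad
J_{\mathrm{rad}}=2\,\frac{zH_e}{1+z}\,.
\end{equation}
The next section justifies the use of our formulas in these models.

%----------------------------------------------------------------------
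\section{Shadow in a universe with a big bang}\label{sec:bang}

If $a\to0$ at a finite time, with $H>0$ and $\dot H<0$, then every light
ray originates at the singularity $r=2m$ \cite{Nolan2014}. Dark and bright
rays can no longer be distinguished by their ultimate origin, and the
illumination has to be prescribed at some initial time $t_i$. We will show
that the details of this prescription hardly matter.

Let $H$ be non-increasing and let (\ref{eq:hyp}) hold on $[t_i,t_O]$. We
count a ray as dark if $\psi<0$ somewhere on this interval, and as bright
if $\psi>\psi_*$ somewhere on it. According to Section \ref{sec:exact},
this is how the ray would be classified for \emph{every} earlier history
that obeys (\ref{eq:hyp}). The remaining rays may be declared dark or
bright in any way. Every boundary point of the shadow then belongs to a
ray that satisfies (\ref{eq:crit}) on $[t_i,t_O]$.

For such a ray, (\ref{eq:Wsin}) gives
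\begin{equation}\label{eq:finite}
\sin\psi_O=b\int_{W(t_i)}^1H\big(t_O-T(w)\big)\,dw+W(t_i)\sin\psi(t_i)\,.
\end{equation}
We assume that $t_O-t_i>T_e/(1-h_*^2)$, which says that the black hole is
seen at an epoch later than $t_i$. The proofs of (\ref{eq:lower}) and
(\ref{eq:upper}) use only the part of the ray between the point considered
and the observer, so they remain valid for $w\ge W(t_i)$. Evaluating
(\ref{eq:upper}) at $w=W(t_i)$, where $T=t_O-t_i$, we get $W(t_i)\le w_i$
with
\begin{equation}\label{eq:wi}
w_i=\exp\Big[-\frac{1-h_*}{b}\Big(t_O-t_i-\frac{T_e}{1-h_*^2}\Big)\Big]\,.
\end{equation}
Then (\ref{eq:finite}) shows that every boundary point satisfies
\begin{equation}\label{eq:bang}
b\bar H_--h_*w_i\le\sin\big(\theta_{\mathrm{sh}}-\sigma(r_O)\big)
\le b\bar H_++h_*w_i\,.
\end{equation}
Here $\bar H_+$ is calculated with $H(t)$ replaced by $H(t_i)$ for
$t<t_i$. Similarly, if $H$ is twice continuously differentiable, we may
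extend it beyond $[t_i,t_O]$ as required in Section \ref{sec:small} and
integrate (\ref{eq:Delta}) from $t_i$. This adds a term $O(w_i)$ to
$\Delta$. If $t_e-t_i$ is bounded below by a positive constant, $w_i$ is
exponentially small in $1/m$, and (\ref{eq:second}) holds unchanged.

As an example we take a black hole of $10^{10}$ Solar masses at $z\le10$
in a flat $\Lambda$CDM universe with $\Omega_m=0.3$ and a present Hubble
rate $H_0=70\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$. Then
$b\approx2.6\times10^5\,$s and $bH_0\approx5.8\times10^{-13}$. We place
$t_i$ at redshift 20, where $H\approx53H_0$, and choose $H_*=100H_0$. As
$t_e-t_i$ exceeds $10^8$ years, $w_i$ is less than $\exp(-10^{10})$. With
$\kappa\le\frac32H(t_i)^2$, the right-hand side of (\ref{eq:error}) is
less than $4\times10^{-9}H_0$. So within the McVittie model the relative
error of (\ref{eq:TB}) is below $10^{-8}$ in this example.

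%----------------------------------------------------------------------
\section{Conclusions}\label{sec:conclusions}

We have extended the exact result of \cite{PTB2018} from a constant to a
time-dependent Hubble rate. The shadow seen by a comoving observer is a
disk, and the whole expansion history enters its radius (\ref{eq:main})
through one weighted average of $H$. The role that the conserved energy
plays in stationary spacetimes is taken over by the relaxation equation
(\ref{eq:psi}).

Formula (\ref{eq:main}) is not a closed-form expression, because the
weight depends on the critical ray. Its explicit consequences are the
bounds (\ref{eq:enclosure}) and the expansion (\ref{eq:second}). The
bounds hold even if the black hole is comparable in size to the Hubble
radius, where matched expansions are not available. They single out the
Kottler spacetime as the case with the smallest shadow, and they turn the
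approximation of \cite{TB2020} into a lower bound with a known maximal
error. The expansion reduces the error of that approximation from $O(m^2)$
to $O(m^3)$, for all observers between $r=3m$ and any given cosmological
distance.

For astrophysical masses the corrections are far too small to be observed.
In this regime our results serve to justify the formula on which the
standard-ruler proposal rests. They do so within the spatially flat
McVittie model, which describes a black hole without spin and without
accretion. Whether a similar reduction exists when spin, accretion or
spatial curvature is included remains open.

%----------------------------------------------------------------------
\section*{Appendix: Comparison with the geodesic equations of Nolan}

Nolan \cite{Nolan2014} works with second-order equations and an affine
parameter $\lambda$. As a check on Section \ref{sec:rays} we recover two
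of his formulas.

(i) We have $dt/d\lambda=\omega/N$. With (\ref{eq:theta}) and
(\ref{eq:rdot}) this gives
\begin{equation}
\frac{dr}{d\lambda}=\frac{L}{b}\,
\frac{\sin\sigma\cos\theta+h}{\sin\theta}\,.
\end{equation}
From (\ref{eq:sigmatheta}) we find
\begin{equation}
\frac{d}{dt}\,\frac{\sin\sigma\cos\theta+h}{\sin\theta}
=\frac{\sin\sigma\cos\sigma\sin\theta}{\ell}+\frac{\dot h}{\sin\theta}\,.
\end{equation}
After multiplying by $L\omega/(bN)$ and inserting (\ref{eq:sigma}) we
obtain
\begin{equation}
\frac{d^2r}{d\lambda^2}=\Big(1-\frac{3m}{r}\Big)\frac{L^2}{r^3}
+rN\dot H\Big(\frac{dt}{d\lambda}\Big)^2\,,
\end{equation}
which is his radial equation for lightlike geodesics.

(ii) On a circular orbit, (\ref{eq:Xdot}) requires $Y=-Hr^2/N^2$. Then
(\ref{eq:Ydot}) becomes
\begin{equation}
\dot H=A\,\Big(H^2-\frac{N^2}{r^2}\Big)\,.
\end{equation}
This is his differential equation for those Hubble rates that admit a
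circular photon orbit at the radius $r$.

\end{document}
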